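\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\CC{{\cal C}}
\def\GG{{\cal G}}
\def\PP{{\cal P}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}{\bf\normalsize}}
\makeatother
\def\sbsn{\subsection{\hspace{-3mm}}}

\title{On approximate isomorphisms of cyclotomic schemes over finite near-fields}
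\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphisms between nontrivial cyclotomic schemes over finite near-fields are known to be affine.
We prove that this is stable: a bijection respecting the basis relations on all but a proportion
$\eps$ of the pairs agrees with an affine map on all but a proportion $O(\eps)$ of the points. The
implied constant depends neither on the near-field nor on the scheme. In particular, isomorphisms
remain affine when a fixed positive proportion of the points is deleted.
\end{abstract}

\section{Introduction}
A finite (right) {\it near-field} $\K$ satisfies the axioms of a field, except possibly the
commutativity of multiplication and the left distributive law. Its additive group is a linear space
$V=V_\K$ over a prime field. Right multiplications identify $\K^\times$ with a subgroup of $\GL(V)$
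acting regularly on the nonzero vectors. All but seven finite near-fields are {\it Dickson
near-fields} (see~\cite{Wa}). For these, $V$ is the additive group of a field $\F$ of order $Q^n$,
every prime divisor of $n$ divides $Q-1$, and $4\mid Q-1$ whenever $4\mid n$. Moreover, for a
suitable primitive element $\omega$ of $\F$, the group $\K^\times$ is generated by the maps
\begin{equation}\label{dickson}
x\mapsto\omega^nx,\qquad x\mapsto\omega x^Q .
\end{equation}

Let $K\le\K^\times$ and denote by $c(x)$ the $K$-orbit of $x\in V$. The {\it cyclotomic scheme}
$\cyc(K,\K)$ is the partition of the pairs $(x,y)\in V^2$ according to the value of $c(y-x)$. Its
classes are the {\it basis relations}, and the scheme is {\it nontrivial} if $K\ne\K^\times$.

Over a field of characteristic $p$, the automorphisms of a nontrivial cyclotomic scheme have the
form $x\mapsto ax^{p^i}+b$, by the theorem of Carlitz~\cite{Ca} and McConnel~\cite{Mc}. Bagherian,
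Ponomarenko and Rahnamai Barghi introduced the schemes over near-fields. Their main theorem
\cite[Theorem~1.1]{BPR} says that every isomorphism between two nontrivial ones on the same space $V$
belongs to $\AGL(V)$. Churikov and Vasil'ev~\cite{CV} then showed that, with finitely many known
exceptions, the automorphism group embeds in ${\rm A\Gamma L}_1(|V|)$. These groups are
3/2-transitive, and all such groups are now classified~\cite{LPS}. For recent extensions of the
Carlitz--McConnel theorem to larger sets of difference quotients, see~\cite{XY} and the references
there.

The hypotheses of these theorems concern every pair of points. Here we allow a positive proportion
of the pairs to be arbitrary. Over fields this situation is discussed by Wu and Zhu
\cite[\S15.3.3]{WZ}. They compare errors on pairs with errors at points when a nearby automorphism is
given, and note that one still has to find it.

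\begin{definition}
Let $\CC$ and $\CC'$ be schemes on $V$. A permutation $f$ of $V$ is an {\rm $\eps$-isomorphism} from
$\CC$ to $\CC'$ if there is a bijection $R\mapsto R'$ between their basis relations such that the
implication $(x,y)\in R\Rightarrow(fx,fy)\in R'$ fails for at most $\eps|V|^2$ pairs $(x,y)$. If
$\CC=\CC'$ and $R'=R$ for all $R$, then $f$ is an {\rm $\eps$-automorphism}.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. Let $\CC$ and $\CC'$ be
nontrivial cyclotomic schemes over finite near-fields $\K$ and $\K'$ with $V=V_\K=V_{\K'}$, and let
$0\le\eps\le\eps_0$. Then every $\eps$-isomorphism from $\CC$ to $\CC'$ agrees with an element of
$\AGL(V)$ on all but at most $24\eps|V|$ points.
\end{theorem}

The case $\eps=0$ is the theorem of~\cite{BPR}. The bound is optimal apart from the factor $24$:
deranging $\delta|V|$ points, where $\delta\le1/4$, gives a $2\delta$-automorphism which differs from
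every affine map in at least $\delta|V|$ points.

\begin{corollary}\label{partial}
Let $\CC$ and $\CC'$ be as in Theorem~\ref{main}, and let $X\subset V$ with $|X|\ge(1-\eps_0/2)|V|$.
Let $f:X\to V$ be an injection such that two pairs from $X^2$ lie in the same basis relation of $\CC$
iff their images lie in the same basis relation of $\CC'$. Then $f$ extends to an affine isomorphism
from $\CC$ to $\CC'$.
\end{corollary}

Half of the points would not suffice here. If $K$ is the group of squares in a field of order $q>9$,
$q\equiv1\pmod4$, then inversion on $K\cup\{0\}$ satisfies the condition on pairs and does not extend
(cf.~\cite{MK}).

Over a field, the affine map in Theorem~\ref{main} makes no errors at all. We do not know whether the
same is true over every near-field.

\begin{theorem}\label{field}
The constant $\eps_0$ can be chosen so that, whenever $\K$ is a field, the affine map in
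Theorem~\ref{main} is an isomorphism from $\CC$ to $\CC'$. If the given permutation is an
$\eps$-automorphism of $\CC$, then this map is an automorphism $x\mapsto ax^{p^i}+b$ of $\CC$.
\end{theorem}

Errors add up under composition, so the $\eps$-automorphisms do not form a group, and the methods of
\cite{BPR,CV} do not apply to them. They do fall into well separated clusters (Section~\ref{prelim}),
like the almost automorphisms of expanders studied by Kun and Thom~\cite{KT}. The central step is
Theorem~\ref{count}, which bounds the number of clusters by a fixed power of $|V|$. It rests on the
approximate freeness of certain convolution and multiplication operators. Freeness of this kind was
investigated for Paley graphs by Kunisky~\cite{Ku}. We need it for words of logarithmic length, and
derive it from Katz's middle convolution~\cite{Ka} and Deligne's theorem~\cite{De}.

In Section~\ref{proofs} we show that a cluster far from $\AGL(V)$ would generate too many clusters.
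As in~\cite{BPR}, the classification of finite simple groups is used, here through~\cite{Gu}. The
constant $\eps_0$ given by the proof is very small, and we have not tried to optimize it.

\section{Approximate automorphisms and character sums}\label{prelim}

\sbsn\label{basic}
Fix a nontrivial scheme $\CC=\cyc(K,\K)$ and put $q=|V|$, $m=|K|$ and $k=(q-1)/m\ge2$. Let $T$ be the
translation group of $V$ and $G=TK$. Permutations are composed from right to left. The symbol $\E$
denotes an average, and all implied constants are absolute.

The map $\kappa-1$ is invertible for $1\ne\kappa\in K$. Hence $K$ acts semiregularly on the
nontrivial characters of $T$, and on the nonzero elements of $V/V_1$ for any $K$-invariant subspace
$V_1$. Solving $y-x'=\kappa(y-x)$ for $y$, we also obtain
\begin{equation}\label{two}
|\{y\in V:\ c(y-x)=c(y-x')\}|=m-1<q/k\le q/2,\qquad x\ne x'.
\end{equation}

\begin{lemma}\label{mix}
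Let $\varphi,\psi$ be vectors in a unitary representation of $G$, with $\varphi$ orthogonal to the
$T$-invariant vectors. Then $\E_{h\in G}|\la h\varphi,\psi\ra|^2\le\|\varphi\|^2\|\psi\|^2/m$.
\end{lemma}
\proof Decompose both vectors according to the characters $\lambda$ of $T$. For $\kappa\in K$,
$$
\E_{\tau\in T}|\la\tau\kappa\varphi,\psi\ra|^2\le
\sum_{\lambda\ne1}\|\varphi_{\kappa^{-1}\lambda}\|^2\|\psi_\lambda\|^2 .
$$
Now average over $\kappa$ and use semiregularity.\bull

For $f,g\in\sym(V)$ let $\rho(f,g)$ be the proportion of points at which they differ. We say that $f$
and $g$ are {\it close} if $\rho(f,g)\le1/4$, and that $f$ is {\it almost affine} if it is close to
an element of $\AGL(V)$. Set
$$
d_f(x,x')=\frac1q\,|\{y:\ c(y-x)\ne c(fy-x')\}|,\qquad e_f(x)=d_f(x,fx),\qquad e(f)=\E_x\,e_f(x).
$$
Thus $f$ is an $\eps$-automorphism iff $e(f)\le\eps$. Clearly, $e_{fg}(x)\le e_f(gx)+e_g(x)$,
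$e_{f^{-1}}(fx)=e_f(x)$ and $|d_f-d_g|\le\rho(f,g)$. By (\ref{two}),
\begin{equation}\label{sep}
d_f(z,x)+d_f(z,x')>1/2,\qquad d_f(x,z)+d_f(x',z)>1/2,\qquad x\ne x'.
\end{equation}

\begin{lemma}\label{gap}
If $f$ and $g$ are close, then $\rho(f,g)\le4(e(f)+e(g))$. If moreover $g$ is affine, then
$e(g)\le2e(f)$ and $\rho(f,g)\le12e(f)$.
\end{lemma}
\proof If $fx\ne gx$, then $e_f(x)+e_g(x)>1/2-\rho(f,g)\ge1/4$ by (\ref{sep}). This gives the first
statement. If $g$ is affine, then whether $g$ errs on $(x,y)$ depends only on $y-x$. For each value
of the difference, $f$ and $g$ agree on at least half of the pairs. So $e(g)\le2e(f)$.\bull

It follows that closeness is an equivalence relation on the $10^{-4}$-automorphisms. Its classes are
called {\it clusters}. The group $G$ acts on them by left and by right multiplication, and each of
these actions is semiregular. Put
$$
U_f=\{(x,fx):\ e_f(x)\le1/100\},
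$$
so that $|U_f|\ge(1-100e(f))q$.

\sbsn
From now until Subsection~\ref{final} we assume that {\it $q$ exceeds a sufficiently large absolute
constant and $K$ is a maximal subgroup of $\K^\times$}. Then $\K$ is a Dickson near-field, and we
identify $V$ with $\F$. Multiplicative characters of $\F$ are taken to vanish at $0$.

\begin{lemma}\label{cosets}
There is an integer $t\le\min\{k,\log_2q\}$ with $kt\mid q-1$, and a map $\phi(x)=\omega^ax^Q$, such
that each orbit $c(x)$, $x\ne0$, is the disjoint union of the cosets $\phi^i(x)\la\omega^{kt}\ra$,
$0\le i<t$.
\end{lemma}
\proof The group $\K^\times$ is metacyclic, hence supersolvable, so $k$ is a prime. We let
$\K^\times$ act on the exponents of $\omega$. Let $Z$ be the normal subgroup of index $n$ generated
by the first map in (\ref{dickson}). Recall that $K$ has exactly $k$ orbits on $\F^\times$.

If $Z\le K$, then $k\mid n$ and so $Q\equiv1\pmod k$. The group $K$ is generated by $Z$ and the $k$th
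power of $i\mapsto Qi+1$. It therefore fixes all residues modulo $k$, and we take $t=1$.

Otherwise $K$ is generated by $i\mapsto i+nk$ and a map $\phi:i\mapsto Qi+a$, which is a single cycle
modulo $n$ but not modulo $nk$. It suffices to find a divisor $t\le k$ of $n$ such that all cycles of
$\phi$ modulo $kt$ have length $t$.

If $Q\not\equiv1\pmod k$, let $t$ be the order of $Q$ modulo $k$. Then $t\mid n$, and $\phi$ has
order $t$ modulo $k$ and is a single cycle modulo $t$, as required. If $Q\equiv1$ and
$a\equiv0\pmod k$, take $t=1$.

In the remaining case we use the following criterion \cite[\S3.2.1.2]{Kn}: $\phi$ is a single cycle
modulo $N$ iff $a$ is coprime to $N$, all prime divisors of $N$ divide $Q-1$, and $4\mid Q-1$
whenever $4\mid N$. For $N=nk$ only the last condition can fail. So $Q\equiv3$ and $n\equiv2\pmod4$,
$k=2$, and $a$ is odd. Then $t=2$ works.\bull

Define $\sigma(x,x')$ to be $0$ if $xx'=0$. For $xx'\ne0$ let it be $1$ if $c(x)=c(x')$, and
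$-1/(k-1)$ otherwise. By Lemma~\ref{cosets} and the orthogonality of characters,
\begin{equation}\label{sigma}
\sigma(x,x')=\frac1{(k-1)t}\sum_{i=0}^{t-1}\ \sum_{\chi^{kt}=1,\ \chi\ne1}
\overline\chi(\phi^i(x))\chi(x').
\end{equation}
So $\sigma$ is a linear combination of functions $\chi(x)\chi'(x')$ with $\chi,\chi'\ne1$. Its {\it
weight}, by which we mean the sum of the absolute values of the coefficients, is at most
$2t\le\Lambda:=2\log_2q$.

We use the Weil bound \cite[Theorem~5.41]{LN} in the following form. If $\chi_1,\dots,\chi_4\ne1$ and
some point occurs exactly once among $z_1,\dots,z_4$, then
\begin{equation}\label{weil}
\Bigl|\sum_{x}\chi_1(x-z_1)\cdots\chi_4(x-z_4)\Bigr|\le3\sqrt q .
\end{equation}
Put $D=100\Lambda^2\sqrt q$.

\begin{lemma}\label{agree}
Let $g\in\sym(V)$ move more than $q/4$ points. Then there are at most $D$ points $z$ such that
$c(a-z)=c(ga-z)$ for all but at most $q/50$ points $a$.
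\end{lemma}
\proof Let $s(z)$ be the sum of $\sigma(a-z,ga-z)$ over the points $a$ moved by $g$. Then
$s(z)\ge q/5$ for each $z$ in question. Expand $\sum_zs(z)^2$ as a sum over pairs $a,a'$. By
(\ref{sigma}) and (\ref{weil}), a pair contributes at most $3\Lambda^2\sqrt q$ unless
$\{a,ga\}=\{a',ga'\}$. Hence $\sum_zs(z)^2\le3\Lambda^2q^{5/2}+2q^2\le D(q/5)^2$.\bull

\begin{corollary}\label{pack}
Let $v\in\ell^2(V^2)$ be a unit vector and $\lambda\ge\sqrt{2D}$. Then at most $2q/\lambda^2$
clusters contain a permutation $f$ with $|\la v,1_{U_f}\ra|\ge\lambda$.
\end{corollary}
\proof If $f$ and $f'$ are not close, then $|U_f\cap U_{f'}|\le D$ by Lemma~\ref{agree} with
$g=f'f^{-1}$. Given $N$ such clusters, add up the corresponding vectors $1_{U_f}$ with suitable
unimodular coefficients. The Cauchy--Schwarz inequality gives $N^2\lambda^2\le Nq+N^2D$.\bull

\sbsn
The next lemma allows us to pass from a permutation to the conjugates of translations.

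\begin{lemma}\label{conj}
Let $f\in\sym(V)$ and $\eps\le10^{-3}$. Suppose that $f\tau f^{-1}$ is an almost affine
$\eps$-automorphism for every $\tau\in T$. Then $\rho(f,\alpha)\le12\eps$ for some
$\alpha\in\AGL(V)$.
\end{lemma}
\proof By Lemma~\ref{gap} there are affine maps $\alpha_\tau$ with
$\rho(f\tau f^{-1},\alpha_\tau)\le12\eps$ and $e(\alpha_\tau)\le2\eps$. Distinct affine maps are at
distance at least $1/2$. So $\tau\mapsto\alpha_\tau$ is a homomorphism onto a group $T'\le\AGL(V)$.

By averaging, there is a point $x_0$ with $f\tau x_0=\alpha_\tau fx_0$ for all but $12\eps q$
translations $\tau$. The $T'$-orbit of $fx_0$ then has more than $q/2$ points, so $T'$ is regular.
The permutation $\alpha:\tau x_0\mapsto\alpha_\tau fx_0$ satisfies $\rho(f,\alpha)\le12\eps$ and
$\alpha T\alpha^{-1}=T'$. It remains to prove that $T'=T$.

Suppose not. As in~\cite{CDS}, write the element of $T'$ taking $0$ to $a$ as $x\mapsto x+N_ax+a$.
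Since $T'$ is an abelian $p$-group, the linear maps $N_a$ commute, are nilpotent, and satisfy
$N_ax=N_xa$. Hence $N_aN_b=N_{N_ab}$. A longest nonzero product of these maps is therefore a map
$N_{a_0}\ne0$ which annihilates $Y=\sum_aN_aV$.

If $N_a\ne0$, then $|\ker N_a|\le D$ by Lemma~\ref{agree} with $g=1+N_a$. Thus $|Y|\le D$. Also
$N_x\ne0$ for all $x\notin\ker N_{a_0}$, and for these $x$ the subspace $N_xV$ of $Y$ has at least
$q/D$ elements, and so has index at most $D^2/q$.

Now $\E_{x,a}\,\sigma(x,x+N_xa)\ge1-4\eps-1/q$, because $e(1+N_a)\le2\eps$. Discard the points
$x\in\ker N_{a_0}$, apply (\ref{sigma}), and expand the indicator of $N_xV$ in the characters $\psi$
of $Y$. We find a multiplicative character $\chi\ne1$ such that
$$
\frac1{2\Lambda}\le\frac{D^2}q\ \E_x\max_\psi|\E_{y\in Y}\chi(x+y)\psi(y)| .
$$
On the other hand, (\ref{weil}) gives
$$
\E_x\sum_\psi|\E_{y\in Y}\chi(x+y)\psi(y)|^4=
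\E_x\E_{y,y'\in Y}\,\chi(x)\overline\chi(x+y)\overline\chi(x+y')\chi(x+y+y')\le\frac3{\sqrt q}+\frac4{|Y|}.
$$
Since $D^2/q=10^4\Lambda^4$ and $|Y|\ge q/D$, the two estimates are incompatible for large $q$.\bull

\section{A polynomial bound for the number of clusters}

\sbsn
This section is devoted to the following statement.

\begin{theorem}\label{count}
There is an absolute integer $B$ such that the number of clusters containing a
$B^{-1}$-automorphism is at most $q^B$.
\end{theorem}

We first state the facts about sheaves that will be used. Fix $y\in\F$. Let $\PP$ consist of the
geometrically irreducible middle extension $\overline{\mathbb Q}_l$-sheaves $P$ on the affine line
over $\F$, $l\ne p$, which are everywhere tame, are pure of weight $0$, and satisfy $d_y(P)=1$. Here
$n(P)$ denotes the generic rank, $d_x(P)=n(P)-\dim P_x$, and $d(P)$ is the sum of the $d_x(P)$ over
the geometric points of the line. Let $t_P$ be $q^{-1/2}$ times the Frobenius trace function of $P$,
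viewed as a complex function on $\F$.

We also include in $\PP$ the one-dimensional punctual sheaves of weight $0$ at $y$. For them $n=0$,
$d=d_y=1$, and $t_P$ is a unimodular multiple of the delta function $\delta_y$. For $P\in\PP$ and a
multiplicative character $\chi\ne1$ the following statements hold.
\begin{enumerate}
\item[(S1)] $|\sum_xt_P(x)|\le d(P)$. If $n(P)\ge1$, then $|t_P(x)|\le n(P)/\sqrt q$ for all $x$.
\item[(S2)] ({\it Twist at $a\ne y$.}) There is $P'\in\PP$ with $t_{P'}(x)=\chi(x-a)t_P(x)$ and
$d_x(P')=d_x(P)$ for $x\ne a$. It has the same rank as $P$, and $d_a(P')\ge n(P)-d_a(P)$.
\item[(S3)] ({\it Convolution.}) There is $P'\in\PP$ such that $t_{P'}(x)$ differs from
$q^{-1/2}\sum_z\chi(x-z)t_P(z)$ by a constant of modulus at most $n(P)/q$. It satisfies
$d_x(P')=d_x(P)$ for all $x$, and $d(P)-n(P)\le n(P')\le d(P)$.
\end{enumerate}
Statement (S1) is Deligne's theorem~\cite{De} combined with the Euler--Poincar\'e formula. In (S2),
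$P'$ is the middle extension of $P\otimes{\cal L}_{\chi(x-a)}$. The inequality holds because the
eigenspaces of inertia at $a$ for $1$ and $\overline\chi$ meet trivially.

In (S3), $P'$ is the middle convolution of $P$ with ${\cal L}_\chi$, normalized by a constant twist;
see \cite[\S\S2.9, 3.3]{Ka}. It is the quotient of the convolution with compact supports by a
geometrically constant sheaf. The stalk of the latter is the space $I$ of inertia invariants of
$P\otimes{\cal L}_\chi$ at infinity, and $n(P')=d(P)-\dim I$.

\sbsn
Let $\zeta=e^{2\pi i/k}$. Label the nonzero $K$-orbits by $\Z_k$, and put $\xi(x)=\zeta^{c(x)}$ for
$x\ne0$ and $\xi(0)=1$. Label also the $K$-orbits of nontrivial additive characters by $\Z_k$. Let
$H$ be the unitary operator on $\ell^2(\F)$ which fixes the constants and multiplies the characters
of the $i$th orbit by $\zeta^i$.

Let $0\ne j\in\Z_k$. Then $H^j$ is the convolution with $1/q+\eta_j$, where $\eta_j$ is
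$K$-invariant, vanishes at $0$, has sum zero, and satisfies $\|\eta_j\|^2=(q-1)/q$. By
Lemma~\ref{cosets}, $K$-invariant functions on $\F^\times$ involve at most $k^2$ multiplicative
characters. So Parseval's identity shows that
\begin{equation}\label{expand}
\text{on $\F^\times$, both $\xi^j$ and $\sqrt q\,\eta_j$ are combinations of characters $\chi\ne1$ of
weight at most $k$.}
\end{equation}
Moreover, for $x\ne0$, with $\psi$ running over the additive characters,
\begin{equation}\label{flat}
\sum_{j\ne0}|\eta_j(x)|^2\le\frac k{q^2}\sum_{\psi\ne1}\sum_{\kappa\in K}\psi(x-\kappa x)
=\frac{k(q-m)}{q^2}\le\frac kq .
\end{equation}

Let $\Gamma=\Z_k^3*\la z\ra$ be the free product, where $z$ has order $k$, and let $\Gamma_0$ be the
kernel of its projection onto $\Z_k^3$. Then $\Gamma_0$ is the free product of the $k^3$ groups
$s\la z\ra s^{-1}$, $s\in\Z_k^3$. Denote by $\mu$ the uniform distribution on the nonidentity
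elements of these groups, which we call {\it generators}.

Three $6$-tuples $A_1,A_2,A_3$ of points of $\F$ define a unitary representation $\pi$ of $\Gamma$.
Namely, $\pi(z)=H$, and $s=(s_1,s_2,s_3)$ acts as multiplication by
$\prod_{i}\prod_{a\in A_i}\xi(x-a)^{s_i}$. Let $A$ be the set of entries of these tuples.

\begin{lemma}\label{entries}
Suppose that $|A|=18$, and let $u\ne1$ be a product of at most $2\ell$ generators. Then all matrix
entries of $\pi(u)$ outside $A\times A$ have modulus at most $k^{O(\ell)}/\sqrt q$.
\end{lemma}
\proof Since $\pi(u)^*=\pi(u^{-1})$, it suffices to bound the values of $\pi(u)\delta_y$ for
$y\notin A$. Put $|P|=n(P)+d(P)$. A twist or a convolution at most doubles this number.

Let $w$ be an element of one of the two free factors of $\Gamma$. By (\ref{expand}) and (S1)--(S3),
$\pi(w)t_P$ is a combination of functions $t_{P'}$ of weight at most $k^{18}$, plus an error of norm
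$O(k^{18}|P|/\sqrt q)$. The error consists of a constant function or of a function supported on $A$.
If $w=z^j\ne1$, then each $P'$ is a convolution of $P$. If $w=s$, then each $P'$ is obtained by
twisting at all points of those $A_i$ for which $s_i\ne0$.

Apply this to the $O(\ell)$ syllables of the reduced form of $u$ in turn, starting from $\delta_y$.
The operators are unitary, so they do not increase earlier errors. Thus $\pi(u)\delta_y$ is a
combination of weight $k^{O(\ell)}$ of functions $t_P$ with $|P|\le2^{O(\ell)}$, plus an error of
norm $k^{O(\ell)}/\sqrt q$. By (S1), it remains to check that none of these $P$ is punctual.

Call $P$ {\it balanced} if $n(P)\ge1$ and $d_a(P)\le n(P)/2$ for all $a\in A$. Since
$u\notin\Z_k^3$, at least one convolution occurs. The first one produces a sheaf of rank $1$ which is
lisse on $A$, and hence balanced. Between two successive convolutions we twist at six or more points
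of $A$. If this is done to a balanced sheaf of rank $n$, then the result has $d\ge3n$ by (S2). So the
next convolution has rank at least $2n$, while all its numbers $d_a$ are at most $n$. It is therefore
balanced again. The final twists preserve the rank.\bull

To pass from matrix entries to arbitrary matrix coefficients, we add a fourth $6$-tuple. For
$b=(A_1,\dots,A_4)\in\F^{24}$ put $\pi_b(u)=M^{-1}\pi(u)M$, where $M$ is multiplication by
$\prod_{a\in A_4}\xi(x-a)$.

\begin{lemma}\label{coeff}
There is an absolute integer $C$ such that, for $u$ as in Lemma~\ref{entries} and any unit vectors
$\varphi,\varphi'\in\ell^2(\F)$, we have $\E_b|\la\pi_b(u)\varphi,\varphi'\ra|^2\le k^{C\ell}/q$.
\end{lemma}
\proof The event $|A|<18$ has probability $O(1/q)$. The entries in $A\times A$ contribute at most
$18\sum_{a\in A}|\varphi(a)|$ to the matrix coefficient, and the mean square of this is $O(1/q)$.

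Now fix $A_1,A_2,A_3$ with $|A|=18$, and let $\beta$ be the bound of Lemma~\ref{entries}. Expand the
squared modulus of the contribution of the other entries as a sum over $x_1,\dots,x_4\in\F$. The
quadruples which split into two pairs of equal points contribute at most $3\beta^2$. For any other
quadruple, averaging over $A_4$ produces the factor
$$
\bigl(\E_a\,\xi(x_1-a)\overline\xi(x_2-a)\overline\xi(x_3-a)\xi(x_4-a)\bigr)^6 ,
$$
which is $O(k^{24}q^{-3})$ by (\ref{expand}) and (\ref{weil}). A unit vector has $\ell^1$-norm at most
$\sqrt q$, so these quadruples contribute $O(\beta^2k^{24}/q)$.\bull

We also need that two independent products $w,w'$ of $\ell$ random generators satisfy
\begin{equation}\label{kesten}
\Pr(w=w')\le k^{-\ell}.
\end{equation}
This follows by a standard argument (cf.~\cite{HP}). Let $E_s$ be the projection of
$\ell^2(\Gamma_0)$ onto the span of the words beginning in the $s$th free factor. A nonidentity
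element $u_s$ of that factor acts as $E_su_s+(1-E_s)u_sE_s$. The $E_s$ are mutually orthogonal, so
$\|\sum_su_s\|\le2k^{3/2}$. Hence convolution by $\mu$ has norm at most $2k^{-3/2}\le k^{-1/2}$,
which gives (\ref{kesten}).

\sbsn
{\bf Proof of Theorem~\ref{count}.} Put $r=10C$. With each pair of tuples
${\bf b},{\bf b}'\in\F^{24r+1}$ we shall associate a vector $v({\bf b},{\bf b}')\in\ell^2(V^2)$ having
the following property. If $\eps=e(f)$ is below an absolute constant, $U=U_f$ and
$v=v({\bf b},f{\bf b})$, then
\begin{equation}\label{goal}
\E_{\bf b}\|v\|^2\le q^{-3/4},\qquad\E_{\bf b}|\la v,1_U\ra|\ge q^{-1/30}.
\end{equation}
This suffices. Indeed, (\ref{goal}) implies that $|\la v,1_U\ra|>q^{1/3}\|v\|$ for some ${\bf b}$.
There are at most $q^{48r+2}$ vectors $v({\bf b},{\bf b}')$, and by Corollary~\ref{pack} each serves
at most $2q^{1/3}$ clusters.

Suppose first that $k>q^{1/r}$. Let $qv$ be the indicator of the set of pairs $(x,x')$ such that
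$c(x-a)=c(x'-a')$ for all corresponding entries $a,a'$ of ${\bf b},{\bf b}'$. The size
$N({\bf b},{\bf b}')$ of this set is at most the mean of $N({\bf b},{\bf b})$ and
$N({\bf b}',{\bf b}')$. Both ${\bf b}$ and $f{\bf b}$ are uniformly distributed, so (\ref{two}) gives
$\E N({\bf b},f{\bf b})\le q+q^2k^{-r}\le2q$. Also $\E\la v,1_U\ra\ge1-O(\eps)$. This proves
(\ref{goal}).

Now let $k\le q^{1/r}$, and let $\ell$ be the largest even integer with $k^{C\ell}\le q^{1/5}$. Then
$2\le\ell\le\log_2q$ and $k^{r\ell}\ge q$. For $b,b'\in\F^{24}$ define a self-adjoint operator on
$\ell^2(V^2)$ by
$$
X_{b,b'}=\E_{u\sim\mu}\ \pi_b(u)\otimes\overline{\pi_{b'}(u)} .
$$
Write ${\bf b}=(b_1,\dots,b_r,y)$, and similarly for ${\bf b}'$, and set
$$
v({\bf b},{\bf b}')=X_{b_r,b'_r}^\ell\cdots X_{b_1,b'_1}^\ell\,\delta_{(y,y')}.
$$

{\bf Claim 1.} The first inequality in (\ref{goal}) holds. Let $w=(w_1,\dots,w_r)$ consist of
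independent products of $\ell$ random generators, and put
$\varphi_w({\bf b})=\pi_{b_r}(w_r)\cdots\pi_{b_1}(w_1)\delta_y$. Then
$v=\E_w\,\varphi_w({\bf b})\otimes\overline{\varphi_w(f{\bf b})}$. As $f{\bf b}$ is uniformly
distributed, the Cauchy--Schwarz inequality gives
$$
\E_{\bf b}\|v\|^2\le\E_{w,w'}\E_{\bf b}|\la\varphi_w({\bf b}),\varphi_{w'}({\bf b})\ra|^2 .
$$
By (\ref{kesten}), $\Pr(w=w')\le1/q$. If $w\ne w'$, take the largest $i$ with $w_i\ne w'_i$. The
inner product is then a matrix coefficient of $\pi_{b_i}(w_i'^{-1}w_i)$ between unit vectors which do
not depend on $b_i$. By Lemma~\ref{coeff} its mean square is at most $q^{-1/5}\cdot q^{-3/5}=q^{-4/5}$.
The claim follows.
\vspace{2mm}

{\bf Claim 2.} The second inequality in (\ref{goal}) holds. Let $J$ be the indicator of the graph of
$f$, so that $\|J-1_U\|^2\le100\eps q$. By (\ref{flat}),
$$
\E_{j\ne0}\|(H^j\otimes\overline{H^j})J-J\|^2=\E_{j\ne0}\sum_{x,x'}|\eta_j(x-x')-\eta_j(fx-fx')|^2\le8\eps q,
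$$
because only the pairs on which $f$ errs contribute.

For $u=sz^js^{-1}$, the operator $\pi_b(u)\otimes\overline{\pi_{fb}(u)}$ is conjugate to
$H^j\otimes\overline{H^j}$ by a diagonal unitary operator. The latter has entry $1$ at $(x,fx)$
unless $f$ errs on $(a,x)$ for some entry $a$ of $b$. So it moves $J$ by a vector of mean square norm
$O(\eps q)$. By the triangle inequality, $\pi_b(u)\otimes\overline{\pi_{fb}(u)}$ moves $1_U$ by a
vector of mean square norm $O(\eps q)$. Equivalently,
$$
\E_b\la X_{b,fb}1_U,1_U\ra\ge(1-O(\eps))|U| .
$$
Since $\ell$ is even, the operator $R=\E_bX_{b,fb}^\ell$ is positive semidefinite. The $b_i$ are
independent, so two applications of Jensen's inequality give
$$
\E_{\bf b}|\la v,1_U\ra|\ge\frac1q\la R^r1_U,1_U\ra\ge(1-O(\eps))^{r\ell}\,\frac{|U|}q .
$$
As $\ell\le\log_2q$, this is at least $q^{-1/30}$ when $\eps$ is below an absolute constant.\bull

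\section{Proof of Theorems~\ref{main} and \ref{field}}\label{proofs}

Both theorems will be deduced from the following one, in which the standing assumptions on $q$ and
$K$ remain in force. Below, ``small'' means smaller than a suitable positive absolute constant.

\begin{theorem}\label{auto}
If $e(f)$ is small, then $f$ is almost affine.
\end{theorem}

\sbsn
{\bf Proof of Theorem~\ref{auto} for $m\le q^{0.74}$.} Call two distinct elements $(x,x')$ and
$(y,y')$ of $V^2$ {\it adjacent} if $c(y-x)=c(y'-x')$. Two adjacent elements lie on the graph of a
unique $h\in G$. Let $\Omega$ be the set of their common neighbours outside this graph. Then
$|\Omega|\le m^2$. To see this, we may assume that $h=1$ and that the two elements are $(a,a)$ and
$(b,b)$. A common neighbour $(x,x')$ satisfies
$$
x'-a=\kappa_1(x-a),\qquad x'-b=\kappa_2(x-b)
$$
for some $\kappa_1,\kappa_2\in K$. If $\kappa_1=\kappa_2$, then $\kappa_1=1$ and $x'=x$. Otherwise the
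system has a unique solution.

Let $g$ lie in a cluster disjoint from $G$. The set $U_g$ contains at least $q^2/2$ ordered adjacent
pairs. For each of them $|U_g\cap\Omega|\ge0.97q-D\ge q/2$, since $|U_g\cap U_h|\le D$. By
Corollary~\ref{pack} with $\lambda=q/(2m)$, a given adjacent pair arises in this way from at most
$8m^2/q$ clusters. There are at most $q^3m$ adjacent pairs. So at most $16m^3$ clusters are disjoint
from $G$, and they form at most $16m^2/q<m$ orbits under left multiplication by $G$.

We may assume that the cluster of $f$ is one of them. The group $G$ permutes the orbits by right
multiplication, and the stabilizer $G_1$ of the orbit containing this cluster has index less than
$m$. Let $K_1$ be the image of $G_1$ in $K$, and $T_1=T\cap G_1$. If $T_1\ne T$, then
$|T:T_1|>|K_1|$ by semiregularity, whence $|G:G_1|=|T:T_1|\,|K:K_1|>m$. Thus $T\le G_1$. This means
that each $f\tau f^{-1}$, $\tau\in T$, is close to an element of $G$, and Lemma~\ref{conj}
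applies.\bull

\sbsn
In this subsection and the next we assume that $m>q^{0.74}$. Our first aim is to correct an
approximate automorphism so that it makes few errors at {\it every} point. For $w\in\sym(V)$ and
$z\in V$ let $Y_{w,z}$ be the function $a\mapsto c(wa-wz)$. The distance between two functions on $V$
is the proportion of points at which they differ.

\begin{lemma}\label{return}
Let $Y=Y_{g,x}$ for some $g$ and $x$. Let $w\in\sym(V)$, and let $Z\subset V$ with $|Z|\le q/10$. Then
for at least $3/4$ of the elements $h\in G$, the function $Y\circ h$ is at distance more than $1/400$
from all $Y_{w,z}$, $z\in Z$.
\end{lemma}
\proof Say that $h$ {\it matches} $z\in Z$ if this distance is at most $1/400$. Let $Z_\kappa$ be the
set of points matched by elements with linear part $\kappa\in K$. Let $I$ be the set of all $b\in V$
for which $a\mapsto Y(a+b)$ is within $1/200$ of $Y$. A given point is matched by at most $|I|$
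elements with a given linear part.

Suppose that the lemma fails. Then there is $\kappa$ for which $n=|Z_\kappa|$ satisfies
$n|I|\ge q/4$. In particular, $|I|>1$. For any $\kappa'\in K$, $z\in Z_{\kappa'}$ and
$b\in\kappa'^{-1}I$ we have
\begin{equation}\label{period}
Y_{w,z}(a+b)=Y_{w,z}(a)\quad\text{for all but at most $q/100$ points $a$}.
\end{equation}
For a fixed $b\ne0$, at most $D$ points $z$ satisfy (\ref{period}). This is Lemma~\ref{agree} for the
permutation $wa\mapsto w(a+b)$. Hence
\begin{equation}\label{inc}
n\le D,\qquad(|I|-1)\Bigl|\bigcup_{\kappa'}Z_{\kappa'}\Bigr|\le qD .
\end{equation}

Put $s(a,a')=\sum_{z\in Z_\kappa}\sigma(wa-wz,wa'-wz)$. By (\ref{period}), $\E_as(a,a+b)\ge n/2$ for
all $b\in\kappa^{-1}I$. Expanding the fourth power and applying (\ref{sigma}) and (\ref{weil}) in
both variables, we get
$$
q|I|(n/2)^4\le\sum_{a,a'}s(a,a')^4\le9\Lambda^4qn^4+3q^2n^2 .
$$
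Since $|I|\ge q/(4D)\ge288\Lambda^4$, it follows that $n^2|I|\le96q$. Together with $n|I|\ge q/4$,
this gives $n\le384$ and $|I|\ge q/1536$. By (\ref{inc}), only $O(D)$ points are matched at all.

Finally, identify each function with the indicator of its graph, a vector of norm $\sqrt q$. The
$T$-invariant parts of $Y\circ h$ and $Y_{w,z}$ have inner product $(km^2+1)/q<q/2$. By
Lemma~\ref{mix} and Chebyshev's inequality, a given point is matched by a proportion at most $16/m$
of $G$. So the proportion of elements matching some point is $O(D/m)<1/4$, a contradiction.\bull

Set $S_\gamma(f)=\{x\in V:\ d_f(x,x')>\gamma\ \text{for all}\ x'\in V\}$. Clearly,
$|S_\gamma(f)|\le e(f)q/\gamma$.

\begin{proposition}\label{empty}
If $e(f)$ is small, then $S_{1/400}(f)=\emptyset$.
\end{proposition}
\proof Let $\gamma$ be $1/400$ or $1/1600$, and suppose that $S=S_\gamma(f)$ is nonempty. Put
$L=5B+1$ and $W_i=(Gf)^iG$. For $i\le L$ the elements $w\in W_i$ satisfy $e(w)\le Le(f)$, which we may
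take to be small. Let $N_i$ be the number of clusters meeting $W_i$.
\vspace{2mm}

{\bf Claim 1.} If $w\in W_i$, then $|S\cap S_{\gamma/2}(whf)|\ge|S|/2$ for at least half of the
elements $h\in G$. Indeed, the set $Z=\{z:\ e_w(z)>\gamma/2\}$ has at most $q/10$ points. Let
$x\in S\setminus S_{\gamma/2}(whf)$. Then $d_{whf}(x,wz)\le\gamma/2$ for some $z$. This says that
$Y_{f^{-1},fx}\circ h^{-1}$ is within $\gamma/2$ of $Y_{w,z}$. Moreover $z\in Z$, since
$$
\gamma<d_f(x,h^{-1}z)\le d_{whf}(x,wz)+e_w(z).
$$
By Lemma~\ref{return}, for each $x\in S$ this happens for at most a quarter of the elements $h$. The
claim follows from Markov's inequality.
\vspace{2mm}

{\bf Claim 2.} There is $g\in W_1\cup\dots\cup W_L$ such that
\begin{equation}\label{evid}
|h^{-1}S\cap S_{\gamma/4}(g)|\ge|S|/2
\end{equation}
for more than $q^{-1/5}|G|/2$ elements $h\in G$. Suppose not, and let $i<L$. By Claim~1, we can choose
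at least $N_i/2$ elements $w\in W_i$ in distinct clusters with $|S\cap S_{\gamma/2}(wf)|\ge|S|/2$.
Consider the products $wfh\in W_{i+1}$ with $w$ chosen and $h\in G$.

If $wfh$ is close to a given $g\in W_{i+1}$, then $\rho(wfh,g)\le\gamma/4$ by Lemma~\ref{gap}. So
$$
h^{-1}S_{\gamma/2}(wf)=S_{\gamma/2}(wfh)\subset S_{\gamma/4}(g),
$$
and $h$ satisfies (\ref{evid}). Furthermore, $g$ and $h$ determine $w$. Thus
$N_{i+1}\ge q^{1/5}N_i$. It follows that $N_L>q^B$, contrary to Theorem~\ref{count}.
\vspace{2mm}

We apply Claim~2 twice. First take $\gamma=1/1600$. Since $|S_{\gamma/4}(g)|\le q/4$,
Lemma~\ref{mix} and Chebyshev's inequality show that (\ref{evid}) holds for a proportion at most
$4q/(m|S|)$ of $G$. As $m>q^{0.74}$, we conclude that $|S_{1/1600}(f)|\le\sqrt q$ whenever $e(f)$ is
small.

Now take $\gamma=1/400$, and let $e(f)$ be smaller by a factor of $L$, so that this conclusion applies
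to $g$. By Markov's inequality, (\ref{evid}) holds for a proportion at most
$2|S_{\gamma/4}(g)|/q\le2/\sqrt q$ of $G$. This contradicts Claim~2.\bull

Thus, if $e(f)$ is small, then for every $x$ there is a point $f^\sharp x$ with
$d_f(x,f^\sharp x)\le1/400$. By (\ref{sep}) this point is unique, $f^\sharp$ is a permutation, and
$f^\sharp x=fx$ whenever $e_f(x)\le1/4$. So $\rho(f,f^\sharp)\le4e(f)$, and $f^\sharp\in\GG_{9e(f)}$,
where
$$
\GG_\eps=\{g\in\sym(V):\ e(g)\le\eps\ \text{and}\ e_g(x)\le1/100\ \text{for all}\ x\}.
$$
The set $\GG_\eps$ contains $G$ and is closed under inversion. For small $\eps,\eps'$ we also have
\begin{equation}\label{local}
\GG_\eps\GG_{\eps'}\subset\GG_{\eps+\eps'},\qquad|\GG_\eps|\le q^B.
\end{equation}
Indeed, an element $g$ of the product satisfies $e_g(x)\le1/50$ for all $x$, and so $g=g^\sharp$. The
inequality follows from Theorem~\ref{count}, since by the proof of Lemma~\ref{gap} close elements of
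$\GG_\eps$ coincide.

\sbsn
We now replace an approximate invariant by an exact one. A {\it colouring} is a $G$-invariant function
$\varphi:V^2\to{\mathbb R}^{k+1}$. For functions on $V^2$ we write $\varphi^f(x,y)=\varphi(fx,fy)$,
and in this subsection $\|\varphi\|^2=\E_{x,y}|\varphi(x,y)|^2$. Put $L=4B$.

\begin{lemma}\label{improve}
Let $f\in\GG_\eps$ with $\eps$ small, and let $\varphi$ be a colouring with
$\|\varphi^f-\varphi\|\le\theta$. Then there is a colouring $\psi$ such that
$\|\psi-\varphi\|\le L\theta$ and $\|\psi^{f\tau f^{-1}}-\psi\|\le\theta/2$ for all $\tau\in T$.
\end{lemma}
\proof Let $W_i=(Gf)^iG$ as before. By (\ref{local}) we have $|W_L|\le q^B$, so
$|W_{i+1}|\le q^{1/4}|W_i|$ for some $i<L$. All $w\in W_i\cup W_{i+1}$ satisfy
$\|\varphi^w-\varphi\|\le L\theta$. Hence $\psi=\E_{w\in W_i}\varphi^w$ is a colouring within
$L\theta$ of $\varphi$.

Denote by $\eta^\perp$ the component of a function $\eta$ orthogonal to the $T$-invariant functions.
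The functions $(\eta^f)^\perp$, with $\eta$ real-valued and $G$-invariant, form a space of dimension
at most $k+1$. Let $\Pi$ be the orthogonal projection onto this space, applied to each coordinate.
Then $\Pi\varphi=0$ and $\Pi\psi^f=(\psi^f)^\perp$.

Apply Lemma~\ref{mix} to an orthonormal basis of the space. For $w\in W_{i+1}$ we obtain
$$
\E_{h\in G}\|\Pi\varphi^{wh}\|^2=\E_{h\in G}\|\Pi(\varphi^w-\varphi)^h\|^2\le(k+1)L^2\theta^2/m .
$$
Since $W_if\subset W_{i+1}=W_{i+1}G$, it follows that
$$
\|(\psi^f)^\perp\|^2\le\E_{w\in W_i}\|\Pi\varphi^{wf}\|^2\le
q^{1/4}\,\E_{w\in W_{i+1}}\|\Pi\varphi^w\|^2\le q^{1/4}(k+1)L^2\theta^2/m .
$$
This is at most $\theta^2/16$, because $k/m<q^{-0.48}$. Finally,
$\|\psi^{f\tau f^{-1}}-\psi\|=\|\psi^{f\tau}-\psi^f\|\le2\|(\psi^f)^\perp\|$.\bull

\begin{lemma}\label{over}
If $G\le\Delta\le\sym(V)$ and $\Delta$ is not 2-transitive, then $\Delta\le\AGL(V)$.
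\end{lemma}
\proof A proper nonzero $K$-invariant subspace would have both order and index greater than
$m>\sqrt q$. So $K$ is irreducible, and $G$ and $\Delta$ are primitive. The degree is a prime power.
By the O'Nan--Scott theorem \cite[Chapter~4]{DM}, $\Delta$ is therefore almost simple, or preserves a
product decomposition $V=V_0^j$ with $j\ge2$, or has a regular abelian normal subgroup $T_1$.

The first case is impossible, since a transitive nonabelian simple group of prime power degree other
than $27$ is 2-transitive~\cite{Gu}. In the second case $G$ preserves a Hamming graph of valency
$j(|V_0|-1)<m$, whereas the valency of a $G$-invariant graph is a multiple of $m$.

In the third case the centre of the $p$-group $TT_1$ lies in $T\cap T_1$, because regular abelian
groups are self-centralizing. So $T\cap T_1$ is a nontrivial $K$-invariant subgroup of $T$. Hence
$T_1=T$ and $\Delta\le\AGL(V)$.\bull

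\noindent{\bf Proof of Theorem~\ref{auto} for $m>q^{0.74}$.} Since $f$ is close to $f^\sharp$, it
suffices to prove that $\GG_\eps\subset\AGL(V)$ for small $\eps$. Suppose that $f_0\in\GG_\eps$ is not
affine. Let $\varphi_0$ be the colouring whose coordinates are the indicators of the basis relations.
Then $\|\varphi_0^g-\varphi_0\|^2=2e(g)$ for all $g$. Put $\theta=\sqrt{2\eps}$ and
$\eps'=25L^2\eps$. We construct colourings $\varphi_i$ and non-affine permutations
$f_i\in\GG_{\eps'}$ such that
$$
\|\varphi_i^{f_i}-\varphi_i\|\le2^{-i}\theta,\qquad\|\varphi_{i+1}-\varphi_i\|\le2^{-i}L\theta .
$$

Note first that an almost affine element of $\GG_{2\eps'}$ is affine. Indeed, for an affine map
$\alpha$ the function $e_\alpha$ is constant. So by Lemma~\ref{gap} the affine map close to that
element lies in $\GG_{4\eps'}$, and the two coincide.

Given $f_i$ and $\varphi_i$, let $\varphi_{i+1}$ be the colouring provided by Lemma~\ref{improve}.
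Since $f_i$ is not almost affine, Lemma~\ref{conj} gives $\tau\in T$ for which
$f_{i+1}=f_i\tau f_i^{-1}$ is not affine. By (\ref{local}) it lies in $\GG_{2\eps'}$. In fact it lies
in $\GG_{\eps'}$, because
$$
\sqrt{2e(f_{i+1})}\le\|\varphi_{i+1}^{f_{i+1}}-\varphi_{i+1}\|+2\|\varphi_{i+1}-\varphi_0\|\le5L\theta .
$$
This completes the construction.

The $\varphi_i$ converge to a colouring $\varphi$ with $\|\varphi-\varphi_0\|\le2L\theta<1/2$. Some
permutation $g$ occurs infinitely often among the $f_i$, and then $\varphi^g=\varphi$. Off the
diagonal, $\varphi_0$ takes $k\ge2$ orthonormal values equally often, so $\varphi$ is not constant
there. Hence the group $\la G,g\ra$, which fixes $\varphi$, is not 2-transitive. By
Lemma~\ref{over}, $g$ is affine, a contradiction.\bull

\sbsn\label{final}
We now drop the standing assumptions on $q$ and $K$. They were not used in Subsection~\ref{basic}.
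\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{main}.} Let $f$ be an $\eps$-isomorphism from $\CC=\cyc(K,\K)$ to
$\CC'$. Choose $\eps_0\le10^{-4}$ so that $\eps_0q^2<1$ for the finitely many $q$ excluded so far. For
these $q$ the map $f$ is an isomorphism, and it is affine by \cite[Theorem~1.1]{BPR}.

For the other $q$, take a maximal subgroup $K_1$ of $\K^\times$ containing $K$. Every $\tau\in T$ is
an automorphism of $\CC'$. So $f^{-1}\tau f$ is a $2\eps$-automorphism of $\CC$, and hence of
$\cyc(K_1,\K)$. If $\eps_0$ is small, it is almost affine by Theorem~\ref{auto}. Lemma~\ref{conj},
applied to $f^{-1}$, gives $\alpha\in\AGL(V)$ with
$\rho(f,\alpha^{-1})=\rho(f^{-1},\alpha)\le24\eps$.\bull

\noindent{\bf Proof of Corollary~\ref{partial}.} Every vector is a difference of two elements of any
set with more than $q/2$ points. So $f$ induces a bijection between the basis relations, and any
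extension of $f$ to a permutation is an $\eps_0$-isomorphism. By Theorem~\ref{main}, $f$ agrees with
an affine map $\alpha$ on a set $X_0\subset X$ with $|X_0|>q/2$. All differences occur in $X_0$, so
$\alpha$ is an isomorphism inducing the same bijection. For $x\in X$ we then have
$c(y-x)=c(y-\alpha^{-1}fx)$ for all $y\in X_0$. Hence $fx=\alpha x$ by (\ref{two}).\bull

\noindent{\bf Proof of Theorem~\ref{field}.} For bounded $q$ the given permutation makes no errors,
and the statement follows from \cite{BPR,Mc}. So let $q$ be large and $\K=\F$.
\vspace{2mm}

{\bf Claim.} If $g$ is affine and $\delta=e(g)$ is small, then $g$ is an automorphism of $\CC$ of the
form $x\mapsto ax^{p^i}+b$.

We may assume that $g$ is linear. Then $g(x)\in xK$ for all but $\delta q$ points $x$. Put
$g^*(x)=1/g(1/x)$ and $g^*(0)=0$. The identity
$$
g^*(y)-g^*(x)=\frac{g(1/x-1/y)}{g(1/x)\,g(1/y)}
$$
shows that $e(g^*)\le3\delta$. By Theorem~\ref{main} and Lemma~\ref{gap}, there is an affine map
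$\beta$ with $\rho(g^*,\beta)\le36\delta$ and $e(\beta)\le6\delta$. We have $d_{g^*}(0,0)\le\delta$
and $d_{g^*}(0,\beta(0))\le42\delta$, so $\beta(0)=0$ by (\ref{sep}). Thus $\beta$ is additive, and
$\beta(1/z)=1/g(z)$ outside a set $Z\ni0$ of at most $36\delta q+1$ points.

Apply $\beta$ to Hua's identity
$$
\frac1x-\frac1{x+1/y}=\frac1{x+x^2y},
$$
and compare the result with the same identity for $g(x)$ and $\beta(y)$. We get
\begin{equation}\label{hua}
g(x^2y)=g(x)^2\beta(y)
\end{equation}
whenever $y\ne0$ and none of $x$, $1/y$, $x+1/y$, $x+x^2y$ lies in $Z$.

For fixed $x\notin Z$, both sides of (\ref{hua}) are additive in $y$ and agree for more than half of
the values of $y$. So they agree for all $y$. For fixed $y$, both sides are polynomial maps of degree
at most $2$ in $x$ over the prime field, and they agree on more than $3/4$ of the points. So
(\ref{hua}) holds identically.

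Put $a=g(1)$ and $g_1=g/a$. Taking $x=1$ gives $\beta=g/a^2$, whence $g_1(x^2y)=g_1(x)^2g_1(y)$. In
particular $g_1(x^2)=g_1(x)^2$, and so $g_1(sy)=g_1(s)g_1(y)$ for all squares $s$. Every element of
$\F$ is a sum of two squares, so $g_1$ is a field automorphism and $g(x)=ax^{p^i}$. The set of
$x\ne0$ with $ax^{p^i-1}\in K$ is a coset of a subgroup of $\F^\times$ and contains more than half of
$\F^\times$. It is therefore all of $\F^\times$, which proves the claim.
\vspace{2mm}

Now let $\alpha$ be the affine map given by Theorem~\ref{main}. It is a $49\eps$-isomorphism from
$\CC$ to $\CC'=\cyc(K',\K')$. For $h\in TK'$, the map $\alpha^{-1}h\alpha$ is an affine
$98\eps$-automorphism of $\CC$. After decreasing $\eps_0$, the claim shows that it is an automorphism.
The basis relations of $\CC'$ are the orbits of $TK'$ on pairs, so $\alpha^{-1}$ maps each of them
into a basis relation of $\CC$. The two schemes have the same number of basis relations, so $\alpha$
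is an isomorphism.

If the given permutation is an $\eps$-automorphism, then $e(\alpha)\le2\eps$ by Lemma~\ref{gap}, and
the claim applies to $\alpha$ itself.\bull

\end{document}
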